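\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\smcm}{\underline{mcm}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\per}{per}
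\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\hk}{\widehat{\kk}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Dfd}{D_{\mathrm{fd}}}

\begin{document}

\title[Derived Clifford algebras]{Derived Clifford algebras and singularities of Artin-Schelter Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an Artin-Schelter Gorenstein algebra whose trivial module has a resolution by finitely generated free modules. We attach to $A$ a dg algebra $\cC(A)$ with finite dimensional cohomology, and prove that the stable category of graded maximal Cohen-Macaulay $A$-modules is equivalent to the derived category of dg $\cC(A)$-modules with finite dimensional cohomology. The algebra $A$ need not be a hypersurface, nor Koszul, nor noetherian. For a quadric hypersurface, $\cC(A)$ is quasi-isomorphic to the even part of the Clifford deformation of He and Ye. A noetherian $A$ is a noncommutative isolated singularity if and only if $\cC(A)$ is regular. As applications, we show that noetherian Artin-Schelter Gorenstein algebras of finite Cohen-Macaulay type are isolated singularities, and we characterize the Koszul ones.
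\end{abstract}

\subjclass[2020]{16E65, 16G50, 16E45, 16S37, 16S38}
\keywords{Artin-Schelter Gorenstein algebra, Clifford deformation, maximal Cohen-Macaulay module, noncommutative isolated singularity}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $A=S/(z)$ be a noncommutative quadric hypersurface, so that $S$ is a noetherian Koszul Artin-Schelter regular algebra and $z$ is central and regular of degree two. Building on \cite{BEH} and \cite{SvdB}, He and Ye attached to $A$ a Clifford deformation $E(\theta_z)$ of the quadratic dual $E=S^!$. They proved that the stable category $\smcm A$ of graded maximal Cohen-Macaulay modules is equivalent to $D^b(\gr_{\mathbb Z_2}E(\theta_z))$. For $S$ of global dimension at least two, they deduced that $A$ is a noncommutative isolated singularity exactly when $E(\theta_z)$ is graded semisimple \cite[Theorems 0.1 and 0.2]{HY}.

Mori and Ueyama allowed $z$ to be normal, and showed that an isolated quadric singularity is the same as a quadric of finite Cohen-Macaulay type \cite[Lemma 4.13 and Theorem 5.5]{MU}. For a quadratic algebra $S$ that need not be noetherian, Goetz constructed a faithful functor with values in matrix factorizations \cite{Go}. Beyond quadrics, there are BGG correspondences for Koszul Gorenstein algebras whose duals satisfy finiteness conditions (cf. the appendix to \cite{BEH}, and \cite{Ge,Ue2}), and tilting theorems in dimensions zero and one (cf. \cite{Ya,IKU}).

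In this paper we extend the two theorems of He and Ye from quadrics to Artin-Schelter Gorenstein algebras in general. Let $A$ be such an algebra, of injective dimension $d$ and Gorenstein parameter $l$, over any field $\kk$. We ask only that $A$ be \emph{Ext-finite}, meaning that each $\Tor_i^A(\kk,\kk)$ is finite dimensional. Noetherian algebras and Koszul algebras are Ext-finite. So is the quotient of any Artin-Schelter regular algebra by a regular sequence of normal elements of arbitrary degrees. Let $t$ be the largest degree occurring in $\Tor_d^A(\kk,\kk)$, let $\kappa$ be a complete resolution of $\kk$, and set
\[
m=t-l,\qquad \cC(A)=\cEnd\bigl(\kappa(1)\oplus\cdots\oplus\kappa(m)\bigr).
\]
We call this dg algebra the \emph{derived Clifford algebra} of $A$. Write $\Dfd(\cC(A))$ for the derived category of right dg modules with finite dimensional total cohomology, and $\per\cC(A)$ for the category of perfect dg modules. Our main result is the following (cf. Theorem \ref{thm-main}).

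\begin{theorem}\label{thmA}
Let $A$ be an Ext-finite Artin-Schelter Gorenstein algebra. Then $\cC(A)$ has finite dimensional total cohomology, and there is a triangle equivalence
\[
\smcm A\cong \Dfd(\cC(A)).
\]
It takes the thick subcategory generated by the degree shifts of $\kk$ onto $\per\cC(A)$.
\end{theorem}

When $A$ is not noetherian, $\smcm A$ means the homotopy category of acyclic complexes of finitely generated graded free modules. For a quadric we have $m=1$, and $\cC(A)$ is quasi-isomorphic to $E(\theta_z)_0$. Thus Theorem \ref{thmA} contains the equivalence of He and Ye, and shows that it holds without the noetherian hypothesis (cf. Theorem \ref{thm-quadric}). The bound $m$ on the number of consecutive shifts of $\kk$ is sharp in every dimension, and already for plane cubics $\cC(A)$ cannot be replaced by a finite dimensional algebra (cf. Section \ref{sec-ex}).

Following \cite{Or2}, a dg algebra $\cC$ is \emph{regular} if every perfect module can be built from $\cC$ with a uniformly bounded number of cones. For a finite dimensional self-injective algebra, this means semisimple. The semisimplicity criterion of He and Ye now takes the following form (cf. Theorems \ref{thm-iso} and \ref{thm-finite}).

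\begin{theorem}\label{thmB}
For a noetherian Artin-Schelter Gorenstein algebra $A$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $A$ is a noncommutative isolated singularity;
\item[(ii)] $\cC(A)$ is regular;
\item[(iii)] $\Dfd(\cC(A))=\per\cC(A)$;
\item[(iv)] $\smcm A$ has a Serre functor.
\end{itemize}
They hold whenever $A$ has finite Cohen-Macaulay type.
\end{theorem}

The last assertion is a noncommutative form of a theorem of Auslander. J{\o}rgensen proved it for Artin-Schelter Cohen-Macaulay algebras that are fully bounded noetherian \cite{Jo}, and Mori and Ueyama for quadrics. For Gorenstein algebras, Theorem \ref{thmB} removes both restrictions. In the Koszul case we can say exactly when finite type occurs (cf. Proposition \ref{prop-koszul} and Theorem \ref{thm-koszul}).

\begin{theorem}\label{thmC}
Let $A$ be a noetherian Koszul Artin-Schelter Gorenstein algebra of infinite global dimension. Then $A$ has finite Cohen-Macaulay type if and only if $l=d-1$ and $A$ is a noncommutative isolated singularity. In this case $\cC(A)$ is quasi-isomorphic to a semisimple algebra.
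\end{theorem}

The proofs in \cite{SvdB,HY,MU} rest on Koszul duality and on inverting a quadratic element of $A^!$. Neither is available here. We use instead two inequalities for the Bass numbers of acyclic complexes of torsion injective modules (cf. Proposition \ref{prop-ineq}). They show that $m$ consecutive degrees control all the others. The framework of acyclic complexes of injectives is that of Krause \cite{Kr}, and the passage to dg modules is Keller's theorem \cite{Ke}.

Theorem \ref{thmA} has commutative predecessors. Dyckerhoff described matrix factorizations of an isolated hypersurface singularity through the stabilized residue field \cite{Dy}. Coherent complexes on a projective scheme can be recovered as finite dimensional modules over the perfect ones (cf. \cite[Appendix A]{BvdB}, \cite{KS}), and Orlov's theorem \cite{Or} relates them to $\smcm A$. The earlier work used in Theorem \ref{thmB} is discussed in Remark \ref{rem-credit}. We do not know whether, over a perfect field, regularity in Theorem \ref{thmB} can be strengthened to homological smoothness. Over an imperfect field it cannot (cf. Example \ref{ex-smooth}).

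\section{Preliminaries}

We fix a field $\kk$ and a connected graded $\kk$-algebra $A$. Modules are graded right modules unless we say otherwise. They form the category $\Gr A$, with degree preserving maps, and $\gr A$ consists of the finitely generated ones. Degree shifts are given by $M(j)_i=M_{i+j}$, and $[1]$ is the shift of complexes. We put $\uHom(M,N)=\bigoplus_j\Hom(M,N(j))$, and similarly for $\uExt$. We write $M^\vee=\uHom(M,A)$, and $DM$ for the graded $\kk$-dual of $M$. For complexes $X$ and $Y$, the total complex of degree preserving maps is $\cHom(X,Y)$, and $\cEnd(X)=\cHom(X,X)$.

\begin{definition}
The algebra $A$ is \emph{Artin-Schelter Gorenstein} of dimension $d$ and parameter $l$ if the following holds on the left and on the right: $A$ has graded injective dimension $d<\infty$, $\uExt^i(\kk,A)=0$ for $i\ne d$, and $\uExt^d(\kk,A)\cong\kk(l)$. It is \emph{Artin-Schelter regular} if it also has finite global dimension.
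\end{definition}

Artin-Schelter regular algebras are Ext-finite by \cite[Proposition 3.1]{SZ}. Factoring out a regular normal homogeneous element of positive degree preserves Ext-finiteness, by the change of rings spectral sequence. It also preserves the Gorenstein property, by the Rees lemma \cite[Proposition 3.4(b)]{Le}.

\smallskip
\noindent\textbf{Conventions.} For the rest of the paper, $A$ is Ext-finite and Artin-Schelter Gorenstein of dimension $d$ and parameter $l$. The integers $t$ and $m=t-l$ are those of the introduction.
\smallskip

In particular $A$ is locally finite, and each finite dimensional left or right module has a minimal resolution by finitely generated free modules.

A module is \emph{torsion} if it is a union of finite dimensional submodules. Torsion modules form a locally finite Grothendieck category, in which $DA(j)$ is the injective hull of $\kk(j)$. So the injective objects of this category are the direct sums of modules $DA(j)$. We denote their class by $\cI$. Each $DA(j)$ is also injective in $\Gr A$.

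\begin{lemma}\label{lem-homotopy}
The complex $\cHom(X,Y)$ is acyclic in each of these cases:
\begin{itemize}
\item[(i)] $X$ consists of projective modules, and $Y$ is acyclic and bounded above;
\item[(ii)] $X$ is a bounded below acyclic complex of torsion modules, and $Y$ has terms in $\cI$;
\item[(iii)] $X$ is bounded above, and every $\cHom(X^n,Y)$ is acyclic;
\item[(iv)] $Y$ is bounded below, and every $\cHom(X,Y^n)$ is acyclic.
\end{itemize}
\end{lemma}

\begin{proof}
In each case a null homotopy of a chain map $X\to Y[i]$ is constructed one term at a time, starting from the bounded end.
\end{proof}

Apply (i) to a finite injective resolution of $A$. It shows that $X^\vee$ computes $R\uHom(X,A)$ for \emph{every} complex $X$ of finitely generated free modules. As $X^{\vee\vee}=X$, such a complex is acyclic if and only if $X^\vee$ is.

We define $\smcm A$ to be the homotopy category of acyclic complexes of finitely generated free modules. For noetherian $A$, this is the usual stable category of graded maximal Cohen-Macaulay modules \cite[Theorem 4.4.1]{Bu}.

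Let $\cT$ be the homotopy category of acyclic complexes with terms in $\cI$. It is triangulated and has arbitrary direct sums. The functor $F\mapsto F\otimes_ADA\cong D(F^\vee)$ is an equivalence from finitely generated free modules to finite direct sums of modules $DA(j)$, and $\soc(F\otimes_ADA)=F\otimes_A\kk$. For a complex $T$ of finitely generated free modules, set
\[
\cN T=(T\otimes_ADA)(l)[1-d].
\]
Then $\cN$ induces isomorphisms on $\cHom$ complexes. It identifies $\smcm A$ with the full subcategory of $\cT$ given by the complexes whose terms are finite direct sums.

For a module $M$ and $I\in\cT$, put
\[
H^i(M,I)=H^i\cHom(M,I),\qquad \mu^i_j(I)=\dim H^i(\kk(-j),I)=\dim H^i(\soc I)_j.
\]
The $\mu^i_j(I)$ are the \emph{Bass numbers} of $I$, and they may be infinite. A short exact sequence of torsion modules gives a long exact sequence for $H^*(-,I)$.

\begin{lemma}\label{lem-minimal}
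{\rm(i)} Each $I\in\cT$ is isomorphic in $\cT$ to a direct summand $I'$ whose differential vanishes on the socle. The term $I'^i$ contains $DA(-j)$ with multiplicity $\mu^i_j(I)$.

{\rm(ii)} Each object of $\smcm A$ is isomorphic to a minimal complex $T$, that is, one for which $T\otimes_A\kk$ has zero differential. Given $e\in\mathbb Z$, the term $T^i$ is then generated in degrees $>e$ for $i\ll0$, and in degrees $<e$ for $i\gg0$.
\end{lemma}

\begin{proof}
(i) Choose a graded complement $V^i$ to the cycles in $\soc I^i$, and an injective hull $E^i\subseteq I^i$ of $V^i$. Looking at socles, we see that the differential $\partial$ is injective on $E^i$ and that $E^i\cap\partial E^{i-1}=0$. The modules $E^i\oplus\partial E^{i-1}$ form a contractible subcomplex with terms in $\cI$. It splits off, and we take for $I'$ a complement.

(ii) The first claim follows from (i) by means of $\cN$. In a minimal $T$, the map $T^{i-1}\to T^i$ is a projective cover of a submodule of $T^iA_{>0}$. So the least degree of a generator increases strictly when $i$ decreases. This settles $i\ll0$. For $i\gg0$, apply the same argument to $T^\vee$.
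\end{proof}

For a class $\mathcal X$ of objects in a triangulated category, $\langle\mathcal X\rangle_n$ denotes the direct summands of $n$-step extensions of finite direct sums of objects $X[i]$, with $X\in\mathcal X$ and $i\in\mathbb Z$. Their union over $n$ is $\thick(\mathcal X)$. An extension of objects of $\langle\mathcal X\rangle_a$ and $\langle\mathcal X\rangle_b$ lies in $\langle\mathcal X\rangle_{a+b}$. For a dg algebra $\cC$ we have $\per\cC=\thick(\cC)$, and $\cC$ is regular if $\per\cC=\langle\cC\rangle_n$ for some $n$.

\section{Bass numbers of acyclic complexes}

Call a module \emph{perfect} if it has a finite resolution by finitely generated free modules. The first lemma is a graded version, with a degree bound, of the hulls of finite projective dimension of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{lem-hull}
Let $L$ be a finite dimensional module concentrated in degrees $\ge a$. Then $L$ embeds in a perfect module $W$ concentrated in degrees $\ge a-m$. The same holds for left modules.
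\end{lemma}

\begin{proof}
Induction on $\dim L$ shows that $\uExt^i(L,A)=0$ for $i\ne d$. It also shows that $L'=\uExt^d(L,A)$ is a finite dimensional left module concentrated in degrees $\le-l-a$. If $P$ resolves $L$ by finitely generated free modules, then $P^\vee\cong L'[-d]$ in the derived category. Since $P^{\vee\vee}$ computes $R\uHom(P^\vee,A)$, we get $R\uHom(L',A)\cong L[-d]$.

Let $\cdots\to Q_1\to Q_0$ be the minimal free resolution of $L'$, and put $Q_{-1}=0$. A composition series of $L'$ shows that $\Tor_d^A(\kk,L')$ is concentrated in degrees $\le t-l-a=m-a$. Hence $Q_d^\vee$ is concentrated in degrees $\ge a-m$. Set $W=\coker(Q_{d-1}^\vee\to Q_d^\vee)$. Then
\[
0\to Q_0^\vee\to\cdots\to Q_d^\vee\to W\to0
\]
is exact, and $W$ contains $H^d(Q^\vee)\cong L$. The argument is left-right symmetric.
\end{proof}

Taking $L=\kk$, we see that $m\ge0$. For $n\ge 0$, let $U_n=(DA)_{\ge-n}$. Embed $U_n$ in a module $W$ as in Lemma \ref{lem-hull}. The inclusion $U_n\subseteq DA$ extends to $W$ by injectivity, and the image of $W$ lies in $U_{n+m}$ for degree reasons. Thus
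\begin{equation}\label{eq-factor}
\text{the inclusion } U_n\subseteq U_{n+m} \text{ factors through a perfect module.}
\end{equation}

\begin{lemma}\label{lem-vanish}
Let $I\in\cT$. Then $H^*(M,I)=0$ if $M$ is perfect, if $M=DA(j)$, or if $M$ is the graded dual of a perfect left module.
\end{lemma}

\begin{proof}
If $M$ is perfect, then $\Ext^i_{\Gr A}(M,-)$ commutes with direct sums, so it vanishes on $\cI$ for $i>0$. Hence $\cHom(-,I)$ takes a finite resolution of $M$ by finitely generated free modules to an exact sequence of complexes. Each $\cHom(A(j),I)=I_{-j}$ is acyclic, and therefore so is $\cHom(M,I)$.

Next, $\cHom(DA,I)$ is the inverse limit of the complexes $\cHom(U_n,I)$, and the transition maps are surjective. By \eqref{eq-factor} and the first case, the maps $H^i(U_{n+m},I)\to H^i(U_n,I)$ are zero. So both $\varprojlim$ and $\varprojlim^1$ of the cohomology vanish, and the Milnor sequence gives $H^*(DA,I)=0$. Replacing $I$ by $I(-j)$ gives the case of $DA(j)$.

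The dual of a perfect left module has a finite coresolution by finite direct sums of modules $DA(j)$. The last case follows from the long exact sequences.
\end{proof}

\begin{proposition}\label{prop-ineq}
For $I\in\cT$ and all $i,j$, the numbers $\mu^i_j=\mu^i_j(I)$ satisfy
\[
\mu^i_j\le\sum_{a=1}^m(\dim A_a)\,\mu^{i+1}_{j-a}
\qquad\text{and}\qquad
\mu^i_j\le\sum_{a=1}^m(\dim A_a)\,\mu^{i-1}_{j+a}.
\]
\end{proposition}

\begin{proof}
After a degree shift we may take $j=0$. By \eqref{eq-factor} with $n=0$ and Lemma \ref{lem-vanish}, the map $H^i(U_m,I)\to H^i(\kk,I)$ is zero. So $H^i(\kk,I)$ embeds in $H^{i+1}(U_m/\kk,I)$. The composition factors of $U_m/\kk$ are the $\kk(a)$ with $1\le a\le m$, and $\kk(a)$ occurs $\dim A_a$ times. This gives the first inequality.

Now take \eqref{eq-factor} with $n=0$ for left modules, and apply $D$. We find that the projection $A/A_{>m}\to\kk$ factors through the dual of a perfect left module. By Lemma \ref{lem-vanish}, the map $H^i(\kk,I)\to H^i(A/A_{>m},I)$ is zero. So $H^i(\kk,I)$ is a quotient of $H^{i-1}(A_{>0}/A_{>m},I)$. Counting composition factors gives the second inequality.
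\end{proof}

\begin{corollary}\label{cor-window}
For $I\in\cT$, put $b(I)=\sum_{i\in\mathbb Z}\sum_{j=-m}^{-1}\mu^i_j(I)$.
\begin{itemize}
\item[(i)] $b(I)=0$ if and only if $I=0$ in $\cT$.
\item[(ii)] $b(I)<\infty$ if and only if $I\cong\cN T$ for some $T\in\smcm A$.
\end{itemize}
\end{corollary}

\begin{proof}
If $m=0$, all Bass numbers vanish by Proposition \ref{prop-ineq}, and $\cT=0$ by Lemma \ref{lem-minimal}(i). Assume $m\ge1$.

Let $j\ge0$. Apply the first inequality repeatedly, stopping in each term as soon as the lower index is negative. Each step lowers that index by at least $1$ and at most $m$, and raises the upper index by $1$. So $\mu^i_j$ is bounded by a finite sum of numbers $\mu^{i'}_{j'}$ with
\[
-m\le j'\le-1,\qquad i'\ge i+(j+1)/m.
\]
For $j<-m$, the second inequality likewise bounds $\mu^i_j$ by a finite sum of numbers $\mu^{i'}_{j'}$ with
\[
-m\le j'\le-1,\qquad i'\le i+(j+m)/m.
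\]

If $b(I)=0$, all Bass numbers therefore vanish, and $I=0$ by Lemma \ref{lem-minimal}(i). If $b(I)<\infty$, then every $\mu^i_j$ is finite, and for fixed $i$ it is zero once $|j|$ is large. So every term of the complex $I'$ in Lemma \ref{lem-minimal}(i) is a finite direct sum, and $I'$ is of the form $\cN T$. Conversely, $b(\cN T)<\infty$ for every $T\in\smcm A$ by Lemma \ref{lem-minimal}(ii).
\end{proof}

\section{The derived Clifford algebra}

Let $P$ and $P'$ be the minimal free resolutions of $\kk_A$ and ${}_A\kk$. Then $J=DP'$ is the minimal injective resolution of $\kk_A$. The complex $K=D(P^\vee)(l)[-d]$ is bounded above, and by the Gorenstein condition its only cohomology is $\kk$, in degree zero. As $J$ is a bounded below complex of injective modules, there is a quasi-isomorphism $K\to J$. Let $\hk$ be its cone. We have a termwise split exact sequence
\begin{equation}\label{eq-cone}
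0\to J\to\hk\to K[1]\to0,\qquad K[1]=\cN P.
\end{equation}
The complex $\hk$ is acyclic and its terms are finite direct sums. Hence $\hk=\cN\kappa$ for some $\kappa\in\smcm A$. By \eqref{eq-cone}, there is a termwise split surjection $\kappa\to P$ whose kernel is a bounded below complex of finitely generated free modules. So $\kappa$ is a complete resolution of $\kk$.

The differentials of $J$ and $K$ vanish on socles. Taking socles in \eqref{eq-cone}, we see that
\begin{equation}\label{eq-socle}
H^n(\soc\hk)\ \text{ is a subquotient of }\ D\Tor_n^A(\kk,\kk)\oplus\Tor_{d-1-n}^A(\kk,\kk)(l).
\end{equation}
Moreover, $H^n(\soc J)\to H^n(\soc\hk)$ is bijective for $n>d$.

\begin{lemma}\label{lem-rep}
{\rm(i)} For $I\in\cT$, the maps $\kk\to J\to\hk$ induce quasi-isomorphisms
\[
\cHom(\hk,I)\to\cHom(J,I)\to\cHom(\kk,I).
\]

{\rm(ii)} For $T\in\smcm A$, there are isomorphisms, natural in $T$,
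\[
\Hom_{\smcm A}(\kappa(j),T)\cong H^{1-d}(T\otimes_A\kk)_{l-j}\cong D\Hom_{\smcm A}\bigl(T,\kappa(j-l)[d-1]\bigr).
\]
\end{lemma}

\begin{proof}
(i) The complex $\cHom(K,I)$ is acyclic by Lemmas \ref{lem-vanish} and \ref{lem-homotopy}(iii). This deals with the first map. For the second, apply Lemma \ref{lem-homotopy}(ii) to the cone of $\kk\to J$.

(ii) By (i), the left hand side is $H^0(\kk(j),\cN T)=H^{1-d}(T\otimes_A\kk)_{l-j}$. Since $T^\vee$ is acyclic, Lemma \ref{lem-homotopy}(iv) shows that $\cHom(T,\kappa)\to\cHom(T,P)$ is a quasi-isomorphism. So is $\cHom(T,P)\to\cHom(T,\kk)$, by Lemma \ref{lem-homotopy}(i). Therefore $\Hom_{\smcm A}(T,\kappa(a)[i])$ is dual to $H^{-i}(T\otimes_A\kk)_{-a}$. Take $a=j-l$ and $i=d-1$.
\end{proof}

\begin{definition}
Let $G=\bigoplus_{j=1}^m\kappa(j)$. The \emph{derived Clifford algebra} of $A$ is the dg algebra $\cC(A)=\cEnd(G)$. We write $\smcm_0A$ for the thick subcategory of $\smcm A$ generated by all the $\kappa(j)$, $j\in\mathbb Z$.
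\end{definition}

\begin{theorem}\label{thm-main}
Let $\cC=\cC(A)$.
\begin{itemize}
\item[(i)] The total cohomology of $\cC$ is finite dimensional, and
\[
F=\cHom(G,-)\colon\smcm A\longrightarrow\Dfd(\cC)
\]
is a triangle equivalence.
\item[(ii)] $\smcm_0A=\thick(G(a))$ for every $a\in\mathbb Z$, and $F$ takes this category onto $\per\cC$.
\item[(iii)] $F(G(-l)[d-1])\cong D\cC$. In particular $\thick(D\cC)=\per\cC$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\widehat G=\cN G=\bigoplus_{j=1}^m\hk(j)$, and identify $\cC$ with $\cEnd(\widehat G)$. By Lemma \ref{lem-rep}(i), we have $\Hom_\cT(\hk(j),I)=H^0(\kk(j),I)$. This commutes with direct sums in $I$, so every $\hk(j)$ is compact in $\cT$. Also, the total cohomology of $\cHom(\widehat G,I)$ has dimension $b(I)$. By Corollary \ref{cor-window}(i), $\widehat G$ is therefore a compact generator of $\cT$.

The category $\cT$ is the homotopy category of a dg category of complexes closed under shifts, cones and direct sums. For a compact generator of such a category, Keller's theorem \cite[Theorem 4.3]{Ke} says that
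\[
\cHom(\widehat G,-)\colon\cT\longrightarrow D(\cC)
\]
is a triangle equivalence. The preimage of $\Dfd(\cC)$ consists of the $I$ with $b(I)<\infty$. By Corollary \ref{cor-window}(ii), it is the essential image of $\cN$. So $F$ is an equivalence onto $\Dfd(\cC)$, and in particular $\cC=F(G)$ lies in $\Dfd(\cC)$.

(ii) The compact objects of $D(\cC)$ are the perfect ones \cite[Theorem 5.3]{Ke}. As $\hk(j)$ is compact, $F(\kappa(j))$ is perfect for every $j$. Hence $\smcm_0A=\thick(G)$, and $F$ takes it onto $\per\cC$. The degree shift $(a)$ is an autoequivalence preserving $\smcm_0A$, so $G(a)$ generates $\smcm_0A$ as well.

(iii) By Lemma \ref{lem-rep}(ii), $F(G(-l)[d-1])$ represents the functor $X\mapsto DH^0(X)$ on $\Dfd(\cC)$. So does $D\cC$, and the two objects are therefore isomorphic. The last claim follows from (ii).
\end{proof}

Part (iii) is the counterpart of the Frobenius property of Clifford deformations \cite[Proposition 3.5]{HY}.

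\section{Noncommutative isolated singularities}

In this section $A$ is noetherian. Let $\pi\colon\gr A\to\qgr A$ be the quotient by the finite dimensional modules. The algebra $A$ is a \emph{noncommutative isolated singularity} if $\qgr A$ has finite global dimension \cite{Ue}.

We use complete resolutions to identify $\smcm A$ with $D^b(\gr A)/\per A$, where $\per A$ consists of the bounded complexes of finitely generated graded free modules \cite[Theorem 4.4.1]{Bu}. Thus $\kappa$ is identified with $\kk$, and every object is isomorphic to a module. We write $\Hom_{sg}$ for morphisms in this category. If $T$ is a complete resolution of $X$ and $N\in\gr A$, then
\[
\Hom_{sg}(X,N[i])=H^i\cHom(T,N).
\]
When $X$ is a module and $i>d$, this group is $\Ext^i_{\gr A}(X,N)$ (cf. \cite[Chapter 6]{Bu}). The category $\smcm A$ is Hom-finite, and it is idempotent complete by Theorem \ref{thm-main}. So it is a Krull-Schmidt category.

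\begin{lemma}\label{lem-tail}
Let $M\in\gr A$ and $X\in\smcm A$.
\begin{itemize}
\item[(i)] $\Hom_{sg}(X,M_{\ge n})=0$ for $n\gg0$.
\item[(ii)] If $X\in\smcm_0A$, then $\Hom_{sg}(M_{\ge n},X)=0$ for $n\gg0$, and $\Hom_{sg}(M,X(j))=0$ for all but finitely many $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $T$ be a complete resolution of $X$. The group is a subquotient of $\Hom(T^0,M_{\ge n})$, and $T^0$ is finitely generated.

(ii) Both properties pass to extensions and direct summands, so we may take $X=\kk(a)[i]$. The first then follows from (i) and Lemma \ref{lem-rep}(ii). The second holds because each term of a complete resolution of $M$ has generators in only finitely many degrees.
\end{proof}

We recall some facts on local cohomology (cf. \cite{Ye}, \cite[Sections 7 and 8]{AZ} and \cite[Remark 2.2]{Or}). Let $\Gamma$ be the torsion functor, and let $\omega$ be the right adjoint of the quotient functor on $\Gr A$. For $Y\in D^b(\gr A)$, there is a triangle
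\[
R\Gamma(Y)\to Y\to R\omega(\pi Y)\to R\Gamma(Y)[1].
\]
As complexes of graded vector spaces, $R\Gamma(Y)\cong(Y\otimes_A^LDA)(l)[-d]$. As complexes of right modules, $R\Gamma(A)\cong DA(l)[-d]$. The truncation $R\omega(-)_{\ge0}$ is a triangle functor from $D^b(\qgr A)$ to $D^b(\gr A)$. Let
\[
\Phi\colon D^b(\qgr A)\longrightarrow\smcm A
\]
be its composite with the quotient functor.

\begin{proposition}\label{prop-level}
If $\qgr A$ has global dimension at most $h$, where $h\ge0$, then $\smcm A=\langle G\rangle_{m(2h+3)}$.
\end{proposition}

\begin{proof}
A bounded complex of finite dimensional modules concentrated in internal degrees $-m,\dots,-1$ lies in $\langle G\rangle_m$, as one sees by filtering it by internal degree. We use this in Steps 1 and 3.

\emph{Step 1: $\Phi(\pi A(-j))\in\langle G\rangle_m$ for $j\ge0$.} Let $V=DA(l-j)$ and $L=V_{\ge0}$. Since $A(-j)_{\ge0}=A(-j)$ is free, the triangle above gives $\Phi(\pi A(-j))\cong L[1-d]$. By Lemma \ref{lem-hull} and the injectivity of $V$, the inclusion $L\subseteq V_{\ge-m}$ factors through a perfect module. So it is zero in $\smcm A$. Hence $L[1]$ is a direct summand of $V_{\ge-m}/L$, which lies in $\langle G\rangle_m$.

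\emph{Step 2: the image of $\Phi$ lies in $\langle G\rangle_{2m(h+1)}$.} Let $\mathcal P=\{\pi A(-j)\mid j\ge0\}$. An object $\mathcal M$ of $\qgr A$ has a resolution by finite direct sums of objects of $\mathcal P$. Its first $h+1$ terms form a complex $\mathcal Q$, and there is a triangle
\[
\mathcal Q\to\mathcal M\to\mathcal M'[h+1]\to\mathcal Q[1]
\]
with $\mathcal M'\in\qgr A$. The second arrow is zero by assumption, so $\mathcal M\in\langle\mathcal P\rangle_{h+1}$. Any bounded complex is an extension of two complexes with zero differential, formed by its cycles and its boundaries. Hence $D^b(\qgr A)=\langle\mathcal P\rangle_{2(h+1)}$. Now apply Step 1.

\emph{Step 3.} Let $T\in\smcm A$ be minimal. Let $T'\subseteq T$ be the subcomplex generated by the elements of internal degree $<l$, and put $Y=T/T'$. Both are complexes of free modules. By Lemma \ref{lem-minimal}(ii), we have $Y^i=0$ for $i\gg0$ and $Y^i=T^i$ for $i\ll0$. So $Y\in D^b(\gr A)$, and $T$ is a complete resolution of $Y$.

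Since $T\otimes_ADA$ is acyclic, $Y\otimes_ADA$ is quasi-isomorphic to $(T'\otimes_ADA)[1]$, which is concentrated in internal degrees $<l$. Therefore $R\Gamma(Y)_{\ge0}=0$, and $Y_{\ge0}\cong\Phi(\pi Y)$ in $\smcm A$. The quotient $Y/Y_{\ge0}$ is a bounded complex of finite dimensional modules in negative internal degrees $\ge l$. As $l=t-m\ge-m$, it lies in $\langle G\rangle_m$. Together with Step 2, this gives $Y\in\langle G\rangle_{2m(h+1)+m}$.
\end{proof}

\begin{theorem}\label{thm-iso}
The following are equivalent:
\begin{itemize}
\item[(i)] $A$ is a noncommutative isolated singularity;
\item[(ii)] $\cC(A)$ is regular;
\item[(iii)] $\Dfd(\cC(A))=\per\cC(A)$, that is, $\smcm A=\smcm_0A$;
\item[(iv)] $\smcm A$ has a Serre functor.
\end{itemize}
If they hold, then $\smcm A=\langle G\rangle_{m(2d+3)}$.
\end{theorem}

\begin{proof}
Write $\cC=\cC(A)$.

(i)$\Rightarrow$(ii). This follows from Proposition \ref{prop-level} and Theorem \ref{thm-main}.

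(ii)$\Rightarrow$(iii). The category $\per\cC$ is idempotent complete and has a strong generator, and $\bigoplus_i\Hom(Y,Y'[i])$ is finite dimensional for all its objects $Y,Y'$. By \cite[Theorem 1.3]{BvdB}, on such a category every contravariant cohomological functor $H$ with $\sum_i\dim H(Y[i])<\infty$ for all $Y$ is representable. Apply this to $\Hom(-,X)$ with $X\in\Dfd(\cC)$. We obtain a perfect $X_0$ and a map $X_0\to X$ that is bijective on every $\Hom(\cC[i],-)$. This map is an isomorphism.

(iii)$\Rightarrow$(i). Let $M,N\in\gr A$ and $i>d$. By \cite[Proposition 7.2]{AZ},
\[
\Ext^i_{\qgr A}(\pi M,\pi N)=\varinjlim_n\Ext^i_{\gr A}(M_{\ge n},N)=\varinjlim_n\Hom_{sg}(M_{\ge n},N[i]).
\]
Since $N[i]\in\smcm_0A$, this is zero by Lemma \ref{lem-tail}(ii). So $\qgr A$ has global dimension at most $d$. Proposition \ref{prop-level} with $h=d$ also gives the last assertion of the theorem.

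(iii)$\Rightarrow$(iv). By Theorem \ref{thm-main}(iii), $\mathbb S=-\otimes^L_\cC D\cC$ is an endofunctor of $\per\cC$. The standard isomorphism $D\Hom(X,Y)\cong\Hom(Y,\mathbb SX)$ for perfect $X$ makes $\mathbb S$ a right Serre functor, so it is fully faithful. Its essential image is thick and contains the generator $D\cC$. Hence $\mathbb S$ is an equivalence.

(iv)$\Rightarrow$(iii). Let $\mathbb S$ be a Serre functor and let $N\in\gr A$. By Lemma \ref{lem-tail}(i),
\[
\Hom_{sg}(N_{\ge n},N)\cong D\Hom_{sg}(\mathbb S^{-1}N,N_{\ge n})=0\qquad(n\gg0).
\]
So in $\smcm A$ the object $N$ is a direct summand of the finite dimensional module $N/N_{\ge n}$, which lies in $\smcm_0A$.
\end{proof}

\begin{remark}\label{rem-credit}
For $d\ge2$, Ueyama showed that (i) holds exactly when the twist by the canonical module, followed by $[d-1]$, is a Serre functor \cite{Ue}. Bondal and Van den Bergh proved strong generation for $D^b(\qgr A)$ when $\qgr A$ has finite global dimension \cite[Section 4]{BvdB}. The truncation $T/T'$ in Proposition \ref{prop-level} comes from Orlov's comparison of this category with $\smcm A$ \cite{Or}. That proposition is a quantitative combination of their arguments with Lemma \ref{lem-hull}.
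\end{remark}

The algebra $A$ has \emph{finite Cohen-Macaulay type} if it has only finitely many indecomposable graded maximal Cohen-Macaulay modules, up to isomorphism and degree shift.

\begin{theorem}\label{thm-finite}
Suppose that $\smcm_0A$ has only finitely many indecomposable objects, up to isomorphism and degree shift. Then $A$ is a noncommutative isolated singularity. In particular, this holds if $A$ has finite Cohen-Macaulay type.
\end{theorem}

\begin{proof}
Let $N\in\gr A$. By the hypothesis and Lemma \ref{lem-tail}(ii), only finitely many indecomposable objects $L_1,\dots,L_r$ of $\smcm_0A$, up to isomorphism, receive a nonzero map from $N$. Choose bases of the finite dimensional spaces $\Hom_{sg}(N,L_s)$, and assemble them into one map $u\colon N\to L$, where $L\in\smcm_0A$. Then every map from $N$ to an object of $\smcm_0A$ factors through $u$.

Complete $u$ to a triangle $X\xrightarrow{v}N\xrightarrow{u}L\to X[1]$. For each $n$, the projection $N\to N/N_{\ge n}$ factors through $u$, so its composite with $v$ is zero. Hence $v$ factors through $N_{\ge n}$ for every $n$. By Lemma \ref{lem-tail}(i), $v=0$. So $N$ is a direct summand of $L$, and condition (iii) of Theorem \ref{thm-iso} holds.
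\end{proof}

\section{Koszul algebras and quadrics revisited}

In this section $A$ is Koszul, and it is noetherian only where we say so. We have $t=d$ and $m=d-l$. By \eqref{eq-socle}, a nonzero Bass number $\mu^n_j(\hk)$ satisfies
\begin{equation}\label{eq-lines}
n+j=0\ \text{ and }\ n\ge0,\qquad\text{or}\qquad n+j=d-1-l\ \text{ and }\ n\le d-1.
\end{equation}
We identify $A^!$ with the Yoneda algebra of the right module $\kk$. This amounts to choosing one of the two natural pairings between $A_1^*\otimes A_1^*$ and $A_1\otimes A_1$. The other choice replaces all quadratic duals by their opposite algebras.

\begin{proposition}\label{prop-koszul}
Assume $l=d-1$. Then $\cC(A)$ is quasi-isomorphic to the finite dimensional algebra $C(A)=\End_{\smcm A}(\kappa)$. This algebra is self-injective, and
\[
\smcm A\cong D^b(\mmod C(A)).
\]
\end{proposition}

\begin{proof}
Here $m=1$ and $G=\kappa(1)$. By \eqref{eq-lines} and Lemma \ref{lem-rep}(i),
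\begin{equation}\label{eq-pure}
\Hom_{\smcm A}(\kappa(j),\kappa[n])=0\qquad\text{for }n\ne j.
\end{equation}
So $\cC(A)$ has cohomology only in degree zero, and it is quasi-isomorphic to $C=C(A)$. Theorem \ref{thm-main} gives the equivalence. It also shows that $DC$ has finite projective dimension and corresponds to $G(-l)[l]$. By \eqref{eq-pure}, we have $\Ext_C^n(DC,C)=0$ for $n>0$. A nonzero finitely generated module of projective dimension $p<\infty$ has $\Ext^p_C(-,C)\ne0$. Hence $DC$ is projective.
\end{proof}

Let $S$ be a Koszul Artin-Schelter regular algebra of global dimension $d+1$, and let $z\in S_2$ be normal and regular. The Rees lemma shows that $A=S/(z)$ is Artin-Schelter Gorenstein of dimension $d$, with $l=d-1$. By \cite[Theorem 1.2 and Corollary 1.4]{ST}, $A$ is Koszul, and there is a normal regular element $w\in A^!_2$ such that $A^!/(w)=S^!=:E$. If $z$ is central, then so is $w$, and the Clifford deformation is $E(\theta_z)=A^!/(w-1)$ for a suitable scaling of $w$ (cf. \cite[Sections 4 and 5]{HY}). None of these facts uses the noetherian property.

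\begin{theorem}\label{thm-quadric}
Let $A=S/(z)$ be as above, with $S$ not necessarily noetherian. Then $C(A)\cong A^![w^{-1}]_0$, and so $\smcm A\cong D^b(\mmod A^![w^{-1}]_0)$. If $z$ is central, then $C(A)\cong E(\theta_z)_0$ and
\[
\smcm A\cong D^b(\gr_{\mathbb Z_2}E(\theta_z)).
\]
\end{theorem}

\begin{proof}
Consider the graded algebra $B=\bigoplus_{n\in\mathbb Z}\Hom_\cT(\hk,\hk(-n)[n])$, so that $B_0=C(A)$. An element of $A^!_n$ is a homotopy class of maps $J\to J(-n)[n]$. By Lemma \ref{lem-rep}(i), it extends uniquely to an element of $B_n$. This defines a homomorphism of graded algebras $\rho\colon A^!\to B$. In degree $n$ it is the map $H^n(\soc J)\to H^n(\soc\hk)$, so it is bijective for $n>d$.

Since $w$ is normal and regular and $E$ is finite dimensional, multiplication by $w$ on either side is bijective from $A^!_n$ to $A^!_{n+2}$ for $n\gg0$. Fix such an $n>d$. Let $X$ be the cone of $\rho(w)\colon\hk\to\hk(-2)[2]$. By the choice of $n$ and by \eqref{eq-pure}, the map $\rho(w)$ induces a bijection on $\Hom_\cT(-,\hk(-n-2)[i])$ for every $i$. Thus $X$ has no nonzero map to any $\hk(-n-2)[i]$. But $X\in\thick(\hk(-n-2))$ by Theorem \ref{thm-main}(ii). Hence $X=0$, and $\rho(w)$ is invertible.

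So $\rho$ extends to $A^![w^{-1}]\to B$. This map is bijective in large degrees, and $w$ is a unit of degree two, so it is bijective in all degrees. Proposition \ref{prop-koszul} now gives the first assertion.

For central $z$, the even part of $E(\theta_z)=A^![w^{-1}]/(w-1)$ is isomorphic to $A^![w^{-1}]_0$. Since $w\in A^!_1A^!_1$, the algebra $E(\theta_z)$ is strongly $\mathbb Z_2$-graded. Therefore $\gr_{\mathbb Z_2}E(\theta_z)\cong\mmod E(\theta_z)_0$, as in \cite{HY}.
\end{proof}

\begin{theorem}\label{thm-koszul}
Let $A$ be noetherian and of infinite global dimension. The following are equivalent:
\begin{itemize}
\item[(i)] $A$ has finite Cohen-Macaulay type;
\item[(ii)] $l=d-1$, and $A$ is a noncommutative isolated singularity;
\item[(iii)] $l=d-1$, and $C(A)$ is semisimple.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). In view of Theorem \ref{thm-finite}, we need only show that $l=d-1$. As the global dimension is infinite, $\kappa\ne0$. Let $X$ be an indecomposable summand of $\kappa$. Two of the objects $X[n]$ agree up to a degree shift, so $X[p]\cong X(q)$ for some $p>0$ and some $q$. The nonempty set
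\[
\Sigma=\{(n,j)\mid\mu^n_j(\cN X)\ne0\}
\]
is then invariant under translation by $\pm(p,-q)$, and its points satisfy \eqref{eq-lines}. Fix $(n,j)\in\Sigma$. The number $n+j+r(p-q)$ equals $0$ for all $r\gg0$, and it equals $d-1-l$ for all $r\ll0$. The first statement gives $p=q$ and $n+j=0$. The second then gives $l=d-1$.

(ii)$\Rightarrow$(iii). By Theorem \ref{thm-iso} and Proposition \ref{prop-koszul}, every finite dimensional $C(A)$-module has finite projective dimension. As $C(A)$ is self-injective, it is semisimple.

(iii)$\Rightarrow$(i). By \eqref{eq-pure}, the objects $\kappa(j)[-j]$ correspond to complexes of $C(A)$-modules whose cohomology lies in a single degree, independent of $j$. Each of them generates $\smcm_0A$, so its cohomology contains every simple module. Every indecomposable object of $D^b(\mmod C(A))$ is a shift of a simple module. Hence it corresponds to a summand of $\kappa(j)$ for some $j$. So $\smcm A$ has finitely many indecomposable objects up to degree shift. These correspond to the nonfree indecomposable maximal Cohen-Macaulay modules.
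\end{proof}

For quadrics, Theorem \ref{thm-koszul} gives back \cite[Theorem 0.2]{HY} and the equivalence with finite type in \cite[Theorem 5.5]{MU}.

\section{Examples}\label{sec-ex}

The first example shows that the bound $m$ in Theorem \ref{thm-main} is sharp for every pair $(d,m)$ with $m\ge1$.

\begin{example}
Let $\Lambda$ be the exterior algebra on $m$ generators of degree one, and let $A=\Lambda\otimes\kk[x_1,\dots,x_d]$. This is a noetherian Koszul Artin-Schelter Gorenstein algebra of dimension $d$, with $l=d-m$. The minimal complete resolution of $\kk$ over $\Lambda$ has its generators in degrees $\ge0$ and $\le-m$. Tensoring it with $\kk[x_1,\dots,x_d]$, we get a nonzero $T\in\smcm A$ with no generators in degrees $1-m,\dots,-1$. By Lemma \ref{lem-rep}(ii),
\[
\Hom_{\smcm A}(\kappa(j),T[i])=0\qquad\text{for all $i$ and for } l<j<l+m.
\]
However, $\cHom(G,T)$ is not acyclic. So $m-1$ consecutive shifts of $\kappa$ do not generate $\smcm_0A$.
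\end{example}

The next example explains why dg algebras are needed.

\begin{example}
Let $A=\mathbb C[x,y,z]/(x^3+y^3+z^3)$. Here $d=2$, $l=0$ and $m=3$. By \cite[Theorem 2.5]{Or}, $\smcm A$ is the bounded derived category of an elliptic curve. Its Grothendieck group is not finitely generated. So it is not equivalent to $D^b(\mmod\Lambda)$ for any finite dimensional algebra $\Lambda$.
\end{example}

\begin{example}
Let $B$ be any Koszul Artin-Schelter regular algebra, and take $S=B[v]$ and $z=v^2$. Then $A^!$ is obtained from $B^!$ by adjoining a variable $y$ that anticommutes with $B^!_1$, and $w=y^2$. We find that $C(A)=\bigoplus_iB_i^!y^{-i}\cong B^!$. Theorem \ref{thm-quadric} gives
\[
\smcm\bigl(B[v]/(v^2)\bigr)\cong D^b(\mmod B^!).
\]
Trivial extensions of this kind are studied in \cite{Ue2}. The statement here includes the non-noetherian algebras $B=\kk\langle x_1,\dots,x_n\rangle/(x_1^2+\cdots+x_n^2)$ with $n\ge3$ (cf. \cite{Zh}), and even the non-coherent Koszul Artin-Schelter regular algebras of \cite{Ge}.
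\end{example}

\begin{example}\label{ex-smooth}
Let $\kk$ have characteristic two, let $c\in\kk$ be a nonsquare, and let $A=\kk[x,y]/(x^2+cy^2)$. The Clifford deformation is generated by commuting odd elements $a,b$ with $a^2=1$ and $b^2=c$. Hence $C(A)=\kk[ab]\cong\kk(\sqrt c)$. This is a field, so $A$ is an isolated singularity. But it is inseparable over $\kk$, so $\cC(A)$ is not homologically smooth, that is, not perfect as a bimodule over itself.

Over a perfect field, semisimple algebras are separable. So regularity and smoothness of $\cC(A)$ agree for the algebras of Proposition \ref{prop-koszul}. We leave open whether they agree for every noetherian Artin-Schelter Gorenstein algebra over a perfect field.
\end{example}

\end{document}
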